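\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\def\CC{\mathbb C}
\def\OO{\mathbb O}
\def\PP{\mathbb P}
\def\cO{{\mathcal O}}
\def\s{\sigma}
\def\a{\alpha}
\def\om{\omega}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{The degree of the octonionic variety of reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iliev and Manivel that the variety of reductions
$Y_8$ of the Cayley plane has degree $1\,047\,361\,761$. The degree is read from one
polynomial in one variable, whose derivative is a multiple of $(9u-u^3)^8$. This yields a
closed formula, which we evaluate by hand. The proof uses neither Schubert calculus nor the
Chern classes of a normal bundle.
\end{abstract}

\maketitle

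\section{Introduction}

This note is about the variety of reductions $Y_8$, which compactifies the family of
trisecant planes to the complex Cayley plane $\OO\PP^2\subset\PP^{26}$ through a general
point. It was introduced by Iliev and Manivel in \cite{IM1}. It has dimension $24$, and they
proved in \cite{IM2} that its Pl\"ucker degree is $1\,047\,361\,761$.

Their proof, the only one we know of, has two parts.

The first is geometric: a $\PP^1$-bundle over $Y_8$ is identified with the blow-up of
$\PP^{25}$ along a projection of the Cayley plane \cite{IM1}.

The second is a computation on this blow-up \cite{IM2}. It requires the multiplication table
of the Schubert classes of $\OO\PP^2$, the expression of five Weyl group invariants in these
classes, and then ten Chern classes and fifteen Segre classes. The invariants and the Segre
classes are handled by computer. The Chow ring has since been revisited in \cite{CMP,DZ,NS},
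but knowing it only settles the first of these steps.

We replace both parts by an argument on the graph $\Gamma$ of the map sending a matrix to its
adjoint. In section 3 we express $\deg Y_8$, directly from the definition, in terms of the two
hyperplane classes of $\Gamma$. In section 4 we find the required intersection numbers by
counting roots of $E_6$ and integrating once. What remains, in section 5, is a sum of nine
terms. Apart from the classical facts on the exceptional Jordan algebra recalled in section 2,
we only use intersections of Cartier divisors \cite[Chapters 1 and 2]{F} and the formula for
the degree of a flag variety. The Chow ring of $\OO\PP^2$ is not needed. Since it is the other
main result of \cite{IM2}, we give a short derivation of it in an appendix.

Several of the ideas are borrowed. The adjoint map is one of the Cremona transformations of
Ein and Shepherd-Barron \cite{ES}, and $\Gamma$ is the octonionic analogue of the variety of
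complete conics. Reducing intersection numbers on such a variety to its closed orbit is the
method of De Concini and Procesi \cite{DP}, and expressing them as integrals goes back to Brion
\cite{B}. The rational map onto $Y_8$ that we use comes from \cite{IM1}. Our proof does not
rely on any theorem from these papers.

\section{The Cayley plane and the adjoint map}

Let $J$ be the $27$-dimensional Jordan algebra of $3\times 3$ Hermitian matrices over the
complexified octonions $\OO$, with product $x\circ y=\frac12(xy+yx)$ and unit $I$. The
{\it adjoint} $x^\#$ is the gradient at $x$ of the cubic form $\det$, with respect to the
scalar product $\tr(x\circ y)$. It satisfies the classical identities (see \cite{M,SV})
\begin{equation}\label{adj}
x^\#=x^2-\tr(x)x+\tr(x^\#)I,\qquad x\circ x^\#=\det(x)I,\qquad (x^\#)^\#=\det(x)x.
\end{equation}
The {\it eigenvalues} of $x$ are the roots of
$\det(\lambda I-x)=\lambda^3-\tr(x)\lambda^2+\tr(x^\#)\lambda-\det(x)$.

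The linear maps preserving $\det$ form the simply connected group $G$ of type $E_6$. The module
$J$ and its dual $J^\vee$ are irreducible. Their highest weights $\om_1$ and $\om_6$ correspond
to the ends $\a_1$ and $\a_6$ of the long arms of the Dynkin diagram. We identify $J^\vee$ with
$J$, as a vector space, through the scalar product. The adjoint is then an equivariant map from
$J$ to $J^\vee$. The {\it Cayley plane} $X=\{x^\#=0\}$ has dimension $16$, and it is the closed
$G$-orbit in $\PP J$, as well as in $\PP J^\vee$. We use the same letter for a nonzero vector and
for the point it defines.

\medskip
Let $\Gamma\subset\PP J\times\PP J^\vee$ be the closure of the set of pairs $(x,x^\#)$ with
$\det(x)\ne0$. This is an irreducible $G$-variety of dimension $26$. By (\ref{adj}), it is
preserved by the exchange of the two factors, and all its points $(x,y)$ satisfy
\begin{equation}\label{closed}
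x^\#\in\CC y,\qquad y^\#\in\CC x,\qquad x\circ y\in\CC I.
\end{equation}
Denote by $H$ and $H'$ the pull-backs of the two hyperplane classes, and let $L=H+H'$.

The first relation in (\ref{closed}) says that $x^\#=e\,y$ for a nonzero section $e$ of
$\cO(2H-H')$. Its zero scheme is a Cartier divisor $E$ with support $\{x\in X\}$. Exchanging
the factors, we get a divisor $E'$ with support $\{y\in X\}$. Their classes are
\begin{equation}\label{classes}
E=2H-H',\qquad E'=2H'-H,\qquad\text{so that}\quad E+E'=L.
\end{equation}
Both projections of $\Gamma$ are birational and $\dim X<25$. Therefore
\begin{equation}\label{norm}
H^{26}=H'^{\,26}=1,\qquad EH^{25}=E'H'^{\,25}=0.
\end{equation}

\section{What is a reduction?}

A {\it reduction} is a plane $\Pi\subset\PP J$ which passes through $I$ and is spanned by three
points of $X$. It defines a two-dimensional subspace of $\bar J=J/\CC I$. The variety $Y_8$ is the
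closure of the set of reductions in the Grassmannian $G(2,\bar J)\subset\PP(\wedge^2\bar J)$.

Suppose that $I=p_1+p_2+p_3$, with $p_i^\#=0$, and let $\{i,j,k\}=\{1,2,3\}$. The cubic $\det$
vanishes with its gradient at $p_j$ and at $p_k$, hence it vanishes on their span. So
$0=\det(I-p_i)=1-\tr(p_i)$, and (\ref{adj}) gives $p_i^2=p_i$. Squaring $p_j+p_k=I-p_i$, we get
$p_j\circ p_k=0$. In particular the $p_i$ are independent, and by (\ref{adj}) again,
$$(c_1p_1+c_2p_2+c_3p_3)^\#=c_2c_3\,p_1+c_1c_3\,p_2+c_1c_2\,p_3.$$
Thus the adjoint map induces the standard quadratic transformation on each reduction $\Pi$. On the
closure $S_\Pi\subset\Gamma$ of its graph we have $H^2=1$ and $HH'=2$, so that
\begin{equation}\label{fibre}
H(H'-H)\cdot S_\Pi=1.
\end{equation}
Moreover the $c_i$ are the eigenvalues of $x=\sum c_ip_i$. When they are distinct,
$\Pi=\langle I,x,x^2\rangle=\langle I,x,x^\#\rangle$.

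Conversely, any $x\in J$ with distinct eigenvalues $c_1,c_2,c_3$ lies on a reduction. Indeed, by
(\ref{adj}) the matrices
$$p_i=\frac{(x-c_jI)\circ(x-c_kI)}{(c_i-c_j)(c_i-c_k)}=\frac{(x-c_iI)^\#}{(c_i-c_j)(c_i-c_k)}$$
satisfy $p_i^\#=0$, and Lagrange interpolation gives $\sum p_i=I$ and $\sum c_ip_i=x$.

Now write $\bar x$ for the image of $x$ in $\bar J$. Let $B\subset\Gamma$ be the closed subset where
$\bar x\wedge\bar y=0$, and consider the morphism
$$\phi:\Gamma\setminus B\longrightarrow\PP(\wedge^2\bar J),\qquad \phi(x,y)=\bar x\wedge\bar y,$$
which is given by sections of $\cO(L)$. Let $U\subset\Gamma$ be the smooth dense open subset where
the eigenvalues of $x$ are distinct and nonzero. We have just seen that $\phi$ maps $U$ onto the set of
reductions, and that the fiber of $\phi_{|U}$ over $\Pi$ is the dense open subset $S_\Pi\cap U$ of
$S_\Pi$. Hence $Y_8$ is the closure of the image of $\phi$, and it has dimension $24$.

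\begin{prop}\label{degree}
We have $\deg Y_8=H(H'-H)L^{24}$.
\end{prop}

\begin{proof}
Twenty-four general hyperplanes cut $Y_8$ in $d=\deg Y_8$ distinct points, which are reductions
$\Pi_1,\ldots,\Pi_d$. By Bertini's theorem, their pull-backs to $\Gamma\setminus B$ meet in pure
dimension two, they are transverse on $U$, and every component of their intersection meets $U$. By the
exact sequence $A_2(B)\to A_2(\Gamma)\to A_2(\Gamma\setminus B)\to0$ of Chow groups, we can
therefore write
$$L^{24}=[S_{\Pi_1}]+\cdots+[S_{\Pi_d}]+Z,$$
where $Z$ is a two-dimensional cycle supported on $B$. In view of (\ref{fibre}), we need to check that
$H(H'-H)\cdot Z=0$.

The class $H\cdot Z$ is represented by a one-dimensional cycle on $B_0=B\cap\{\tr(x)=0\}$. On $B_0$
the point $x$ is never $I$. Neither is $y$, since $y=I$ implies $x=I$ by (\ref{closed}). So $\bar x$
and $\bar y$ are nonzero and proportional, and they define the same morphism $B_0\to\PP\bar J$. The
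pull-back of the hyperplane class by this morphism is both $H$ and $H'$. Hence $H'-H$ has degree zero
on every curve in $B_0$.
\end{proof}

\section{Intersection numbers}

We begin with the products that are divisible by $EE'$. They only involve a flag variety, to which the
following formula applies. Let $P\subset G$ be a parabolic subgroup, and let $R$ be the set of positive
roots that are not roots of its Levi factor, so that $n=\dim G/P=|R|$. Then the ample line bundle on
$G/P$ defined by a dominant weight $\om$ has degree
\begin{equation}\label{weyl}
n!\prod_{\a\in R}\frac{\langle\om,\a^\vee\rangle}{\langle\rho,\a^\vee\rangle},
\end{equation}
where $\rho$ is the sum of the fundamental weights. This comes from the leading term of Weyl's
dimension formula, see \cite[\S24]{BH} or \cite{GW}.

\begin{lemm}\label{flag}
There is a constant $c$ such that, for all $s$ and $t$,
$$EE'(sH+tH')^{24}=c\,s^8t^8(s+t)^8.$$
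\end{lemm}

\begin{proof}
The only closed $G$-orbit in $\PP J\times\PP J^\vee$ is the orbit $F=G/P$ of the pair of highest weight
lines. It is contained in $\Gamma$ and in $X\times X$, hence in $E\cap E'$. The corresponding set $R$
consists of the positive roots $\a=\sum n_i\a_i$ with $(n_1,n_6)\ne(0,0)$. The root systems $E_6$,
$D_5$, $D_4$ have $36$, $20$, $12$ positive roots. So $\dim F=|R|=24$, and each of the conditions
$n_1\ne0$ and $n_6\ne0$ holds for $16$ positive roots. Since $n_1=n_6=1$ for the highest root, the pair
$(n_1,n_6)$ takes each of the values $(1,0)$, $(0,1)$, $(1,1)$ exactly eight times on $R$. But
$\langle s\om_1+t\om_6,\a^\vee\rangle=n_1s+n_6t$. By (\ref{weyl}), the polynomial
$(sH+tH')^{24}\cdot F$ is thus a constant multiple of $s^8t^8(s+t)^8$.

It remains to see that $E\cap E'=F$ as sets, for then $EE'$ is a multiple of $[F]$. Since $X$ is
homogeneous, we only need to compare the fibers over $p={\rm diag}(1,0,0)$. Let $(p,y)\in E\cap E'$.
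The matrix $p\circ y$ is scalar by (\ref{closed}), and its last diagonal entry is zero. So $p\circ y=0$,
which means that
$$y=\begin{pmatrix}0&0&0\\0&c_2&z\\0&\bar z&c_3\end{pmatrix},\qquad\text{and then}\quad
y^\#=(c_2c_3-z\bar z)\,p.$$
(Here $\bar z$ is the conjugate of $z\in\OO$.) Hence $y$ belongs to the smooth eight-dimensional quadric
$Q\subset X$ defined by $c_2c_3=z\bar z$. The fiber of $F$ over $p$ is closed and already has dimension
$24-16=8$, so both fibers are equal to $Q$.
\end{proof}

We do not need the value of $c$, because (\ref{norm}) will fix the normalization. Let
$$f(u)=E\,(3H+uE')^{25},\qquad b=\int_0^1(v-v^3)^8\,dv.$$

\begin{prop}\label{poly}
The polynomial $f$ is given by
$$f(u)=\frac{3\cdot2^{25}}{b}\int_0^u(9v-v^3)^8\,dv.$$
\end{prop}

\begin{proof}
By (\ref{classes}) we have $3H+uE'=(3-u)H+2uH'$. Lemma \ref{flag} gives
$$f'(u)=25\,EE'(3H+uE')^{24}=25\,c\,\big((3-u)\cdot2u\cdot(3+u)\big)^8=\kappa\,(9u-u^3)^8$$
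for some constant $\kappa$. By (\ref{norm}), $f(0)=0$. The substitution $u=3v$ then shows that
$f(3)=3^{25}\kappa b$. On the other hand $E=3H'-2E'$, so (\ref{norm}) also gives
$f(3)=6^{25}EH'^{\,25}=3\cdot6^{25}$. Therefore $\kappa=3\cdot2^{25}/b$.
\end{proof}

\section{The final computation}

By (\ref{classes}) we have $9H(H'-H)=(2E+E')(E'-E)=EE'-2E^2+E'^{\,2}$. The symmetry of $\Gamma$
implies that $E'^{\,2}L^{24}=E^2L^{24}$, so Proposition \ref{degree} becomes
$$9\deg Y_8=(EE'-E^2)L^{24}=2EE'L^{24}-EL^{25}.$$
Since $3H+E'=2L$, these two numbers are given by $f'(1)=25\cdot2^{24}EE'L^{24}$ and
$f(1)=2^{25}EL^{25}$. From Proposition \ref{poly} we get the closed formula
\begin{equation}\label{formula}
3\deg Y_8=\frac1b\left(\frac{4\cdot8^8}{25}-\int_0^1(9v-v^3)^8\,dv\right).
\end{equation}

To evaluate it, let $b_k=\int_0^1v^8(1-v^2)^k\,dv$. Then $b_0=1/9$ and $b_8=b$, and an integration by
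parts gives $(2k+9)b_k=2k\,b_{k-1}$ for $k\ge1$. Writing $9-v^2=8+(1-v^2)$, we obtain
$$\frac1b\int_0^1(9v-v^3)^8\,dv=T_0+\cdots+T_8,\qquad\text{where}\quad
T_j=\binom8j8^j\,\frac{b_{8-j}}{b_8}.$$
We have $T_0=1$ and $T_j=\frac{4(27-2j)}{j}\,T_{j-1}$, whence
$$\begin{array}{lll}
T_0=1, & T_3=128\,800, & T_6=332\,819\,200,\\
T_1=100, & T_4=2\,447\,200, & T_7=2\,472\,371\,200,\\
T_2=4\,600,\qquad & T_5=33\,281\,920,\qquad & T_8=13\,598\,041\,600.
\end{array}$$
Finally $8^8/b=9T_8$, so the right-hand side of (\ref{formula}) equals
$$\tfrac{11}{25}T_8-(T_0+\cdots+T_7)=5\,983\,138\,304-2\,841\,053\,021=3\,142\,085\,283.$$
Dividing by three, we have proved:

\begin{theo}[Iliev--Manivel]
In its Pl\"ucker embedding, $Y_8$ has degree
$$\deg Y_8=1\,047\,361\,761.$$
\end{theo}

\noindent{\it Remark}. One can replace $\OO$ by the complex composition algebra of dimension $a=1$,
$2$ or $4$, and $G$ by $SL_3$, $SL_3\times SL_3$ or $SL_6$. Then $F$ is the variety of complete flags in
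$\CC^3$, its square, or the variety of flags of type $(2,4)$ in $\CC^6$. In each case $R$ splits into three
sets of $a$ roots, and the same proof gives
$$\deg Y_a=\frac{\frac{4\cdot8^a}{3a+1}-\int_0^1(9v-v^3)^a\,dv}{3\int_0^1(v-v^3)^a\,dv}.$$
The values are $5$, $57$ and $12\,273$. The first one is as it should be, since $Y_1$ is the quintic
del Pezzo threefold.

\appendix
\section{The Chow ring of the Cayley plane}

Nothing above depends on this appendix. As in \cite{IM2}, we start from the Chevalley formula,
Poincar\'e duality and positivity. The explicit octonionic description of Schubert varieties used there
is replaced by a parity argument on the quadric $Q$.

The Schubert classes form a basis of $A^*(X)$, and we index them by their codimension as in
\cite{IM2}. The Chevalley formula, which is read on the weight diagram of $J$ (see
\cite[section 2]{CMP}), gives $\s_k=H^k$ for $k\le3$, then $H^4=\s_4'+\s_4''$ and
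$$\begin{array}{llll}
H\s_4'=\s_5', & H\s_5'=\s_6'+\s_6'', & H\s_6'=\s_7'+\s_7'', & H\s_7'=\s_8+\s_8',\\[2pt]
H\s_4''=\s_5'+\s_5'', & H\s_5''=\s_6'', & H\s_6''=\s_7'', & H\s_7''=\s_8'+\s_8''.
\end{array}$$
The Schubert bases of $A^k(X)$ and $A^{16-k}(X)$ are dual to each other, and the basis
$\s_8,\s_8',\s_8''$ of $A^8(X)$ is orthonormal. Let $\tau=\s_4'$. In this last basis,
$$H^8=(2,7,5),\qquad \tau H^4=(1,3,2).$$

\begin{prop}
We have $\tau^2=\s_8+\s_8'+\s_8''$.
\end{prop}

\begin{proof}
On a flag variety, effective classes and their products have nonnegative coordinates in the Schubert
basis. The degrees of $\s_8,\s_8',\s_8''$ are $2,7,5$, so the quadric $Q$ has class $\s_8$. If
$\tau^2=(\mu_0,\mu_1,\mu_2)$, then the $\mu_i$ are nonnegative integers and
$$2\mu_0+7\mu_1+5\mu_2=\tau^2H^8=(\tau H^4)^2=14.$$
The solutions are $(1,1,1)$, $(0,2,0)$, $(2,0,2)$ and $(7,0,0)$.

The classes of the two families of $\PP^4$'s on $Q$ form an orthonormal basis of $A^4(Q)$. Let $m,n$ be
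the coordinates of $\tau_{|Q}$ in this basis. Then $m+n=\tau H^4\s_8=1$ and
$\mu_0=\tau^2\s_8=m^2+n^2$. So $\mu_0\equiv1\pmod4$, and only the first solution is possible.
\end{proof}

This determines the ring. Indeed, the vectors $H^8$, $\tau H^4$, $\tau^2$ have determinant $-1$, so the
formulas above express each Schubert class of codimension at most eight as an integral polynomial in
$H$ and $\tau$. They also show that $H:A^k(X)\to A^{k+1}(X)$ is split injective for $k\le7$. For
$k\ge8$ this map is the transpose of one of the former, so it is known and surjective. Thus $H$ and $\tau$
generate $A^*(X)$. By Poincar\'e duality, every product then follows from the scalar products of our
three vectors:
$$H^{16}=78,\qquad\tau H^{12}=33,\qquad\tau^2H^8=14,\qquad\tau^3H^4=6,\qquad\tau^4=3.$$
For example $\s_4'\s_4''=2\s_8'+\s_8''$ and $(\s_4'')^2=\s_8+2\s_8'+2\s_8''$, in agreement with
\cite{IM2}.

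\end{document}
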